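\documentclass[11pt,onecolumn,oneside,aps,pra,tightenlines,notitlepage,nofootinbib]{revtex4-2}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Basis}{\mathcal{B}}
\newcommand{\Cell}{\mathcal{C}}
\newcommand{\SG}{\mathcal{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RePart}{Re}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wnorm}[1]{\lVert #1\rVert_{\mathrm W}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\proj}[1]{\lvert #1\rangle\!\langle #1\rvert}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

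\title{Characterization and stability of Clifford channels in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A multiqubit channel that takes pure stabilizer states to mixed stabilizer states is known to be a Clifford channel. We determine what becomes of this statement in other local dimensions and in the presence of errors. It remains true for qutrits and fails in every dimension $d\geq4$, including prime dimensions, where we classify all the exceptions. A single ancillary qudit restores it for every $d$. The resulting characterization is stable. Suppose that, with this ancilla, all outputs are within $\delta$ of stabilizer states in their Weyl expectation values, where $\delta<1/(p+1)$ and $p$ is the largest prime factor of $d$. Then the channel is within the same $\delta$ of a unique Clifford channel, on stabilizer inputs with any ancilla. For two or more qubits and no ancilla the threshold is $1/4$. Both thresholds are optimal and do not depend on the number of qudits.
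\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Stabilizer circuits are the basic tool of quantum error correction and a standard example of efficiently simulable quantum dynamics \cite{Gottesman,AG}. The channels implemented by such circuits without classical control are called Clifford channels. It is natural to ask whether one can recognize them from their action on stabilizer states, with no information about the circuit.

Yashin and Elovenkova \cite{YE} answered this question for qubits. They showed that six descriptions of a Clifford channel agree, and the hardest implication starts from the weakest one: a channel that takes pure stabilizer states to mixed stabilizer states is Clifford. In particular it keeps this property when an ancilla is attached. The analogous statement about ancillas is true for Gaussian channels \cite{DePalma} and false for channels that preserve the convex hull of stabilizer states \cite{SC}. In \cite{YE} the theorem is expected to carry over to all prime dimensions, and composite dimensions are left open.

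Later work has used the qubit theorem for simulation \cite{YYFK} and has computed the normal forms of \cite{LG} for channels arising from Clifford interactions in odd prime dimension \cite{Xiong}. The stabilizer formalism itself is available over all finite abelian groups \cite{HDM,Gheorghiu,BVN,BL}. Converse theorems of the kind considered here are known for reversible maps \cite{Cormick,Gross,HG,Obst}, and approximate Cliffordness has been studied for unitaries in property testing \cite{Low,GNW}. To our knowledge, the characterization of general channels by their action on stabilizer states has been established only for qubits, and only when the hypothesis holds exactly.

In this work we remove both restrictions. Throughout, a stabilizer state is a normalized projector onto a stabilizer code, so it may be mixed. Precise definitions are given in Section~\ref{sec:preliminaries}.

\begin{theorem}[Main result]\label{thm:main}
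Let $d\geq2$, and let $\Phi$ be a channel from $n\geq1$ qudits to $m\geq1$ qudits of dimension $d$. The following are equivalent:
\begin{enumerate}
\item The dual $\Phi^*$ takes every Weyl operator to a Weyl operator or to zero.
\item For one ancillary qudit $R$ of dimension $d$, the channel $\Id_R\otimes\Phi$ takes pure stabilizer states to stabilizer states.
\item For every register $E$, the channel $\Id_E\otimes\Phi$ takes stabilizer states to stabilizer states.
\item The Choi state of $\Phi$ is a stabilizer state.
\item $\Phi$ has a dilation with a Clifford unitary and an environment of $d$-dimensional qudits in a pure stabilizer state.
\item $\Phi$ is a composition of stabilizer state preparations, Clifford unitaries and discardings.
\end{enumerate}
For $d=2$ and $d=3$ the ancilla in statement~2 may be omitted. For every $d\geq4$ and all $n,m$ it may not.
\end{theorem}

\noindent The equivalence of statements 1 and 3--6 follows from standard arguments, and the case $d=2$ is the theorem of \cite{YE}. What is new is that one ancillary qudit always suffices and that it is needed exactly when $d\geq4$. In particular, the theorem of \cite{YE} does not extend as it stands to primes $d\geq5$. Theorem~\ref{thm:prime} lists all the exceptions in those dimensions.

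We derive Theorem~\ref{thm:main} from a quantitative statement, which is new for qubits as well. Let $\wnorm{T}$ be the largest value of $\abs{\Tr(Tg)}$ over Weyl operators $g$. This norm is bounded by the trace norm. Call a channel \emph{$\delta$-stabilizer preserving} if it takes every pure stabilizer state to within $\delta$ of some stabilizer state in this norm. For two channels with input $A$, put
\begin{equation}\label{eq:dist}
\dist(\Phi,\Psi)=\sup_{E,\rho}\wnorm{\Id_E\otimes(\Phi-\Psi)[\rho]},
\end{equation}
where $E$ is any register and $\rho$ is any stabilizer state on $EA$. The next theorem allows qudits of different dimensions, and ``Clifford'' refers to statement~1 above.

\begin{theorem}[Stability]\label{thm:stability}
Let $\Phi$ be a channel between registers $A$ and $B$. Let $d$ be the least common multiple of the qudit dimensions in $A$, let $p$ be the largest prime factor of $d$, and let $R$ be one qudit of dimension $d$. Assume one of the following:
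\begin{enumerate}
\item[(a)] $\Id_R\otimes\Phi$ is $\delta$-stabilizer preserving, and $\delta<1/(p+1)$.
\item[(b)] $A$ and $B$ consist of qubits, $\Phi$ is $\delta$-stabilizer preserving, and $\delta<1/4$. If $A$ is a single qubit, assume $\delta<(3-\sqrt3)/6$.
\end{enumerate}
Then there is a unique Clifford channel $\Psi$ with $\dist(\Phi,\Psi)\leq\delta$.

The thresholds are optimal for all $A$ and $B$. When $\delta$ equals the threshold, there is a channel with the stated preservation property whose distance from every Clifford channel is at least $1-\delta$.
\end{theorem}

\noindent There is no loss between hypothesis and conclusion. Below the threshold, the stabilizer states nearest to the outputs of $\Phi$ are exactly the outputs of one Clifford channel.

As in \cite{YE}, we study the operators $\Phi^*[g]$ one at a time. The key lemma there says that a bounded qubit observable with stabilizer expectations in $\{0,\pm1\}$ is zero or Pauli. This lemma has no direct qudit analogue, as Section~\ref{sec:no_ancilla} shows. We instead round each output to the nearest stabilizer state and prove that rounding commutes with measurements of the ancilla. This determines the rounded expectations on small families of inputs, and a local-to-global theorem determines them everywhere. Since this theorem concerns exact values, errors do not accumulate as the number of qudits grows.

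Section~\ref{sec:preliminaries} collects notation and standard facts. Section~\ref{sec:characterization} proves the routine equivalences in Theorem~\ref{thm:main}. Section~\ref{sec:local} contains the local-to-global theorem, and Section~\ref{sec:stability} uses it to prove Theorem~\ref{thm:stability}. Section~\ref{sec:no_ancilla} treats qudit channels without an ancilla and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} discusses open questions.

\section{Preliminaries and notation}\label{sec:preliminaries}

In this Section we recall the stabilizer formalism in arbitrary dimension \cite{HDM,Gheorghiu,BVN} and record two properties of the norm $\wnorm{\cdot}$.

\subsection{Registers and channels}

A \emph{register} $A$ is a nonempty finite family of qudits of dimensions $d_i\geq2$. Its total dimension is $D_A=\prod_i d_i$, and $\chi=I/D_A$ is its maximally mixed state. We identify pure states with their projectors and write $\ev{Q}_\rho=\Tr(\rho Q)$.

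A \emph{channel} $\Phi$ is a completely positive trace-preserving map, and its dual is defined by $\ev{\Phi^*[Q]}_\rho=\ev{Q}_{\Phi[\rho]}$. The dual takes contractions to contractions. The Choi state is $\Id\otimes\Phi[\Omega]$, where $\Omega$ is the standard maximally entangled state. We use the multiplicative domain theorem \cite{Choi} in the following form: if $g$ and $\Phi^*[g]$ are both unitary, then
\begin{equation}\label{eq:multdomain}
\Phi^*[gQ]=\Phi^*[g]\,\Phi^*[Q]\qquad\text{for all }Q.
\end{equation}

\subsection{Stabilizer formalism}

On a qudit of dimension $d$ let $X\ket{j}=\ket{j+1}$ and $Z\ket{j}=e^{2\pi ij/d}\ket{j}$. For $v=(x_i,z_i)_i$ in $V_A=\bigoplus_i\Int_{d_i}^2$, put $W(v)=\bigotimes_iX^{x_i}Z^{z_i}$. A \emph{Weyl operator} with \emph{label} $v$ is $W(v)$ multiplied by any complex number of modulus one. The operators $W(v)$ form an orthogonal basis. A unitary is \emph{Clifford} if it normalizes the group of Weyl operators.

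The relation $W(u)W(v)=[u,v]\,W(v)W(u)$ defines a nondegenerate alternating bicharacter on $V_A$. For a subgroup $S$, let $S^\perp=\{u:[u,s]=1\text{ for all }s\in S\}$. Then $S^{\perp\perp}=S$, $\abs{S}\abs{S^\perp}=\abs{V_A}$ and $(S\cap S')^\perp=S^\perp+S'^\perp$. We write $u^\perp$ for $(\Int u)^\perp$. A subgroup is \emph{isotropic} if $S\subseteq S^\perp$ and \emph{Lagrangian} if $S=S^\perp$. Every isotropic subgroup lies in a Lagrangian one.

The \emph{codes} of an isotropic subgroup $S$ are the joint eigenspaces of the $W(s)$, $s\in S$. Each has dimension $D_A/\abs{S}$. A \emph{stabilizer state} $\sigma$ is a normalized projector onto such a code. The expectation $\ev{g}_\sigma$ of a Weyl operator has modulus one if the label of $g$ is in $S$, and it is zero otherwise. The \emph{stabilizer group} $\SG(\sigma)=\{g:\ev{g}_\sigma=1\}$ is abelian and determines $\sigma$.

The codes of a Lagrangian subgroup $L$ form an orthonormal basis $\Basis_L$ of pure stabilizer states. The group $V_A/L$ acts freely and transitively on it by $u\cdot\psi=W(u)\psi W(u)^\dag$, and
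\begin{equation}\label{eq:shift}
\ev{W(v)}_{u\cdot\psi}=[v,u]\,\ev{W(v)}_\psi .
\end{equation}
Every Weyl operator is diagonal in some $\Basis_L$, so pure stabilizer states span the space of operators. Every stabilizer state is a mixture of pure ones. We also need the following standard facts.

\begin{enumerate}
\item[(S1)] A state $\tau$ is a stabilizer state if and only if $\abs{\ev{g}_\tau}\in\{0,1\}$ for all Weyl operators $g$ (compare \cite{YE,BGJ}). Indeed, the $g$ with $\ev{g}_\tau=1$ are those with $g\tau=\tau$. They form a group, and $\tau$ is then proportional to their sum. In particular, marginals of stabilizer states are stabilizer states.

\item[(S2)] Measure a Weyl operator $G$ in a stabilizer state $\sigma$. Let $r\geq1$ be the least integer such that $G^r$ acts on $\sigma$ as a scalar $\mu$. The outcome is uniform over the $r$-th roots of $\mu$. Given the outcome $\zeta$, the state becomes the stabilizer state whose group is generated by $\zeta^{-1}G$ and the elements of $\SG(\sigma)$ that commute with $G$.

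\item[(S3)] Let $\theta$ be a pure stabilizer state on $RA$. If a Weyl operator $e$ on $R$ commutes with $\SG(\theta_R)$, then $e\otimes T\in\SG(\theta)$ for some Weyl operator $T$ on $A$. Indeed, if $L$ is the Lagrangian subgroup of $\theta$, the projection of $L$ to $V_R$ has annihilator $L\cap V_R$. Hence this projection equals $(L\cap V_R)^\perp$.

\item[(S4)] If $U$ is a Weyl operator with $U^d=I$, then $\sum_{j\in\Int_d}\proj{j}\otimes U^j$ is a Clifford unitary.
\end{enumerate}

When all qudits have the same prime dimension $d$, a code of dimension $d^k$ can be identified with $k$ logical qudits \cite{Gottesman,HDM}. The logical Weyl operators are restrictions of Weyl operators of $A$, and the logical stabilizer states are stabilizer states of $A$.

\subsection{The Weyl norm}

\begin{lemma}\label{lem:separation}
If $\sigma$ is a stabilizer state and $g\notin\SG(\sigma)$ is a Weyl operator, then $\RePart\ev{g^k}_\sigma\leq0$ for some $k\geq1$. Consequently, distinct stabilizer states satisfy $\wnorm{\sigma-\sigma'}\geq1$.
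\end{lemma}
\begin{proof}
If $\ev{g}_\sigma=0$, take $k=1$. Otherwise $\ev{g^k}_\sigma=\zeta^k$ with $\abs{\zeta}=1$ and $\zeta\neq1$, and some power of $\zeta$ lies in the closed left half-plane. For the second claim, take $g$ in one of the two stabilizer groups and not in the other.
\end{proof}

Thus, for $\delta<1/2$, a state has at most one stabilizer state within distance $\delta$. If there is one, we call it the \emph{rounding} of the state.

\begin{lemma}\label{lem:ancilla}
Let $Q$ be an operator on $A$ with $\abs{\ev{Q}_\psi}\leq\delta$ for all pure stabilizer states $\psi$. Then $\abs{\ev{e\otimes Q}_\rho}\leq\delta$ for every register $E$, every Weyl operator $e$ on $E$ and every stabilizer state $\rho$ on $EA$.
\end{lemma}
\begin{proof}
Measure $E$ in a stabilizer basis that diagonalizes $e$. This is a sequence of Weyl measurements, so each outcome leaves $A$ in a stabilizer state. Hence $\ev{e\otimes Q}_\rho$ is a convex combination of numbers $\lambda\ev{Q}_\psi$ with $\abs{\lambda}=1$ and $\psi$ a pure stabilizer state.
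\end{proof}

In particular, the supremum in \eqref{eq:dist} equals the maximum of $\wnorm{\Phi[\psi]-\Psi[\psi]}$ over pure stabilizer states $\psi$ on $A$.

\section{Characterization of Clifford channels}\label{sec:characterization}

In this Section we fix the definition of a Clifford channel and prove the equivalences of Theorem~\ref{thm:main} that do not involve statement~2.

\subsection{Definition through the dual channel}

We call a channel \emph{Clifford} if its dual takes every Weyl operator to a Weyl operator or to zero. This class is closed under composition and tensor products. By (S1), Clifford channels take stabilizer states to stabilizer states. The next lemma will supply complete positivity for the maps obtained by rounding.

\begin{lemma}\label{lem:construct}
Let $\Gamma$ be a unital linear map from operators on $B$ to operators on $A$ that takes every Weyl operator to a Weyl operator or to zero. Then $\Gamma$ is the dual of a Clifford channel if and only if $\Gamma[gh]=\Gamma[g]\Gamma[h]$ for all Weyl operators $g,h$ with nonzero images.
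\end{lemma}
\begin{proof}
Necessity is \eqref{eq:multdomain}. Conversely, the Weyl operators with nonzero images form a group. Let $H\subseteq V_B$ be its group of labels. The span of these operators is a $*$-algebra, on which $\Gamma$ is a $*$-homomorphism. The map
\[
\mathcal E[Q]=\frac1{\abs{H^\perp}}\sum_{u\in H^\perp}W(u)QW(u)^\dag
\]
fixes the Weyl operators with labels in $H$ and annihilates the others. Thus $\Gamma=\Gamma\circ\mathcal E$ is a composition of completely positive maps.
\end{proof}

\subsection{Choi states and dilations}

\begin{theorem}\label{thm:routine}
Statements 1, 3, 4, 5 and 6 of Theorem~\ref{thm:main} are equivalent, and they imply statement~2.
\end{theorem}
\begin{proof}
We have seen that $1\Rightarrow3$, and $3\Rightarrow2,4$ and $5\Rightarrow6$ are immediate. Each operation in statement~6 is a Clifford channel, so $6\Rightarrow1$.

For $4\Rightarrow1$, let $\sigma$ be the Choi state. The numbers $\ev{W(v)\otimes g}_\sigma=\Tr(W(v)^T\Phi^*[g])/D_A$ are, up to phases and order, the Weyl coefficients of the contraction $\Phi^*[g]$. Their squared moduli sum to at most one, and each modulus is $0$ or $1$. So $\Phi^*[g]$ is zero or a Weyl operator.

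For $1\Rightarrow5$ we use gate teleportation \cite{GC}. Let $a$ be a Weyl operator on $A$. By Lemma~\ref{lem:construct}, the relation $a^\dag\Phi^*[g]a=\kappa(g)\Phi^*[g]$ defines a character $\kappa$ of $H$. It extends to $V_B$, so there is a Weyl operator $b$ on $B$ with $b^\dag gb=\kappa(g)g$ on $H$. Therefore
\[
\Phi[a\rho a^\dag]=b\,\Phi[\rho]\,b^\dag .
\]
Choose such $b_1,\dots,b_{2n}$ for the generators $(a_1,\dots,a_{2n})=(X_1,Z_1,\dots,X_n,Z_n)$, with phases such that $b_i^d=I$.

The Choi state on $A'B$ is a stabilizer state. It has a pure stabilizer purification, obtained by projecting one half of a maximally entangled state onto its code and using (S2). Take this purification as the environment. A Bell measurement of $AA'$ is a Clifford unitary followed by a readout of $x\in\Int_d^{2n}$. With a suitable labelling, the outcome $x$ leaves $B$ in the state $\Phi[a_x\rho a_x^\dag]$, where $a_x=\prod_ia_i^{x_i}$. Omit the readout, apply $b_i^{-1}$ controlled by the $i$-th qudit of $AA'$ for each $i$, and discard everything except $B$. The result is $\Phi[\rho]$, and all the gates are Clifford by (S4).
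\end{proof}

\begin{remark}
For composite $d$ the environment cannot always be taken to be $\ket{0\cdots0}$. For $d=4$, the stabilizer state $(\ket0+\ket2)/\sqrt2$ has label group $\Int_2^2$. If it were a marginal of a Clifford image of $\ket{0\cdots0}$, then $\Int_2^2$ would be a direct summand of some $\Int_4^N$, which is impossible.
\end{remark}

\section{A local criterion for Weyl operators}\label{sec:local}

In this Section we show that the expectation values of a Weyl operator can be recognized on small families of stabilizer states. The statement is similar in spirit to the reduction of Gleason's theorem to low-dimensional subspaces \cite{Gleason}.

A function $f$ on the pure stabilizer states of $A$ is a \emph{Weyl function} if $f(\psi)=\ev{T}_\psi$, where $T$ is zero or a Weyl operator. For a Lagrangian subgroup $L$ and $u\in V=V_A$, put
\[
S=L\cap u^\perp,\qquad L_u=S+\Int u .
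\]
The subgroup $L_u$ is Lagrangian, because $L_u^\perp=(L+\Int u)\cap u^\perp=L_u$. Also $L\cap L_u=S$.

For $\psi\in\Basis_L$, let $K$ be the code of $S$ that contains $\psi$. The \emph{cell} $\Cell(\psi,u)$ is the set of states of $\Basis_L\cup\Basis_{L_u}$ that lie in $K$. For fixed $L$ and $u$, the cells cover both bases.

The dimension of $K$ is $\abs{L/S}=\abs{S^\perp/L}$, which is the order of $u$ modulo $L$. So the states of $\Basis_L$ in the cell are the states $(ju)\cdot\psi$, $j\in\Int$. It follows that $\psi$ is a cyclic vector for $W(u)$ on $K$. Hence $W(u)$ has simple spectrum on $K$, and $\psi$ overlaps each of its eigenvectors. The states of $\Basis_{L_u}$ in the cell are therefore exactly those that can result from measuring $W(u)$ in $\psi$.

\begin{theorem}[Local criterion]\label{thm:local}
If the restriction of $f$ to each cell agrees with some Weyl function, then $f$ is a Weyl function.
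\end{theorem}
\begin{proof}
\emph{Step 1: the modulus on a basis.} Suppose $f(\psi)\neq0$ for some $\psi\in\Basis_L$. The Weyl operator that represents $f$ on $\Cell(\psi,u)$ has its label $a$ in $L$, so by \eqref{eq:shift}
\begin{equation}\label{eq:line}
\abs{f(\psi)}=1,\qquad f((ju)\cdot\psi)=[a,u]^jf(\psi).
\end{equation}
Since $u$ is arbitrary, $\abs{f}=1$ on all of $\Basis_L$. Call such an $L$ \emph{active}. If no Lagrangian subgroup is active, then $f=0$. So fix an active $L$.

\emph{Step 2: periods.} We claim that if $f(u\cdot\psi)=f(\psi)$ for one $\psi\in\Basis_L$, then the same holds for every $\psi'\in\Basis_L$. By \eqref{eq:line}, $a\in L\cap u^\perp\subseteq L_u$, so $L_u$ is active. Hence $f$ is nonzero on both parts of the cell $\Cell(\psi',u)$. The label $a'$ that represents $f$ there lies in $L\cap L_u\subseteq u^\perp$, and the claim follows from \eqref{eq:line}.

\emph{Step 3: the restriction to $\Basis_L$.} The elements $u$ as in Step~2 form a subgroup $N\supseteq L$. Fix $\psi_0\in\Basis_L$ and put $\varphi(u)=f(u\cdot\psi_0)/f(\psi_0)$. By Step~2, $\varphi$ is a well-defined injective function on $V/N$. By \eqref{eq:line}, $\varphi(ju)=\varphi(u)^j$. Thus, for each prime $q$, the elements of $V/N$ annihilated by $q$ are mapped injectively to $q$-th roots of unity, so there are at most $q$ of them. A finite abelian group with this property is cyclic.

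The identity $\varphi(ju)=\varphi(u)^j$, applied to a generator, now shows that $\varphi$ is a character. It is trivial on $L$, so $\varphi(u)=[v,u]$ for some $v\in L$. By \eqref{eq:shift}, there is a Weyl operator $T$ with label $v$ such that $f(\psi)=\ev{T}_\psi$ on $\Basis_L$.

\emph{Step 4: adjacent bases.} Call a Lagrangian subgroup $M$ \emph{good} if $f(\psi)=\ev{T}_\psi$ on $\Basis_M$. We claim that if $M$ is good and contains $v$, then every $M_u$ is good. Let $T'$ represent $f$ on a cell $\Cell(\psi,u)$ with $\psi\in\Basis_M$. Since $M$ is active, $T'$ is diagonal in $\Basis_M$, as is $T$. They have the same eigenvalues on the states of $\Basis_M$ in the cell, so they coincide on the code spanned by the cell. Thus $T$ represents $f$ on every such cell, and hence on $\Basis_{M_u}$.

\emph{Step 5: all bases.} First let $M$ be a Lagrangian subgroup containing $v$. Among good Lagrangian subgroups containing $v$, choose $L'$ with $\abs{L'\cap M}$ maximal. If there were $u\in M\setminus L'$, then $L'_u$ would be good and would contain $L'\cap M$, and hence $v$, as well as $u$. This contradicts maximality, so $M=L'$ is good.

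Now let $M$ be arbitrary. Then $M_v$ contains $v$, so it is good. The character $[\,\cdot\,,v]$ embeds $M/(M\cap v^\perp)$ into the unit circle, so this group is cyclic. Let $u\in M$ generate it. The Lagrangian subgroup $(M_v)_u$ contains $M\cap v^\perp$ and $u$, so it equals $M$. By Step~4, $M$ is good.
\end{proof}

\section{Approximately stabilizer preserving channels are close to Clifford}\label{sec:stability}

In this Section we prove Theorem~\ref{thm:stability}. In both of its cases $\Phi$ itself is $\delta$-stabilizer preserving. In case~(a), this follows by taking a product input and discarding $R$. Write $F_0(\psi)$ for the rounding of $\Phi[\psi]$, and for a Weyl operator $g$ on $B$ put
\[
f_g(\psi)=\ev{g}_{F_0(\psi)}.
\]
We will prove two claims in each case.
\begin{enumerate}
\item[(I)] Every $f_g$ is a Weyl function.
\end{enumerate}
Given (I), the equation $f_g(\psi)=\ev{\Gamma[g]}_\psi$ determines $\Gamma[g]$ uniquely, and $\Gamma$ extends to a unital linear map. By Lemma~\ref{lem:ancilla},
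\begin{equation}\label{eq:close}
\abs{\ev{e\otimes(\Phi^*[g]-\Gamma[g])}_\rho}\leq\delta
\end{equation}
for all Weyl operators $e,g$ and all stabilizer states $\rho$ on $EA$.
\begin{enumerate}
\item[(II)] $\Gamma[gh]=\Gamma[g]\Gamma[h]$ whenever $\Gamma[g]$ and $\Gamma[h]$ are nonzero.
\end{enumerate}
Given (II), Lemma~\ref{lem:construct} yields a Clifford channel $\Psi$ with $\Psi^*=\Gamma$, and \eqref{eq:close} says that $\dist(\Phi,\Psi)\leq\delta$. Any Clifford channel with this property takes each $\psi$ to $F_0(\psi)$, so $\Psi$ is unique.

\subsection{One ancilla in arbitrary dimension}

Assume (a). For a pure stabilizer state $\theta$ on $RA$, let $F(\theta)$ be the rounding of $\Id_R\otimes\Phi[\theta]$. The marginals of $\theta$ and $F(\theta)$ on $R$ are stabilizer states at distance at most $\delta$, so they coincide. On product states, $F(\phi\otimes\psi)=\phi\otimes F_0(\psi)$. The threshold $1/(p+1)$ comes from the following lemma.

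\begin{lemma}\label{lem:measurement}
Let $\theta'$ be the state obtained from $\theta$ by measuring a Weyl operator $G$ on $R$ and conditioning on an outcome of positive probability. Then $F(\theta')$ is obtained from $F(\theta)$ by the same measurement with the same outcome.
\end{lemma}
\begin{proof}
By (S2), the number $r$ of possible outcomes divides $d$. If $r=1$ there is nothing to prove. If $r=qr'$ with $q$ prime and $r'>1$, we may first measure $G^{r'}$, which has $q$ outcomes, and then $G$, which has $r'$ outcomes left. By induction it suffices to treat a prime $r=q\leq p$.

Multiply $G$ by a phase so that the chosen outcome is $1$. Let $\Pi_j$ be the spectral projector of $G$ for the eigenvalue $e^{2\pi ij/q}$, and put
\[
\tau=\Id_R\otimes\Phi[\theta],\qquad \tau_j=q\,\Pi_j\tau\Pi_j,\qquad \sigma=F(\theta),\qquad \sigma_0=q\,\Pi_0\sigma\Pi_0 .
\]
Then $\tau_0=\Id_R\otimes\Phi[\theta']$. Let $\sigma'=F(\theta')$ be its rounding. We must show that $\SG(\sigma_0)=\SG(\sigma')$. Since $G^q\tau=\tau$, every Weyl operator $g$ on $RB$ that commutes with $G$ satisfies
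\begin{equation}\label{eq:updown}
\ev{g}_\tau=\frac1q\sum_{j=0}^{q-1}\ev{g}_{\tau_j},\qquad
\ev{g}_{\tau_0}=\sum_{k=0}^{q-1}\ev{G^kg}_\tau .
\end{equation}

The marginal of $\sigma'$ on $R$ is that of $\theta'$, so $G\in\SG(\sigma')$. Suppose that $g\in\SG(\sigma)$ commutes with $G$ but is not in $\SG(\sigma')$. By Lemma~\ref{lem:separation}, $\RePart\ev{g^k}_{\tau_0}\leq\delta$ for some $k$. The first identity in \eqref{eq:updown} gives
\[
1-\delta\leq\RePart\ev{g^k}_\tau\leq\frac{\delta+q-1}{q}.
\]
This means $\delta\geq1/(q+1)$, contrary to the hypothesis. By (S2), we conclude that $\SG(\sigma_0)\subseteq\SG(\sigma')$.

Conversely, let $g\in\SG(\sigma')$. It commutes with $G$, and $\abs{\ev{g}_{\tau_0}}\geq1-\delta>q\delta$. By the second identity in \eqref{eq:updown}, $\abs{\ev{G^kg}_\tau}>\delta$ for some $k$. Hence $\lambda G^kg\in\SG(\sigma)$ for some phase $\lambda$, and so $\lambda g\in\SG(\sigma_0)\subseteq\SG(\sigma')$. This forces $\lambda=1$.
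\end{proof}

\begin{proof}[Proof of (I) in case (a)]
By Theorem~\ref{thm:local} it suffices to consider one cell $\Cell(\psi,u)$. Choose a Weyl operator $U$ with label $u$ and $U^d=I$. By (S4),
\[
\ket{\theta}=\frac1{\sqrt d}\sum_{j\in\Int_d}\ket{j}\otimes U^j\ket{\psi}
\]
is a stabilizer state. Put $\sigma=F(\theta)$. Measuring $Z$ on $R$ leaves $A$ in a state $(ju)\cdot\psi$. Measuring $X$ on $R$ projects $\psi$ onto an eigenspace of $U$. So for each $\psi'$ in the cell there are an eigenstate $\phi$ of $Z$ or $X$ and a number $c>0$ with $\phi\theta\phi=c\,\phi\otimes\psi'$. Lemma~\ref{lem:measurement} gives $\phi\sigma\phi=c\,\phi\otimes F_0(\psi')$, and therefore
\begin{equation}\label{eq:steer}
c\,f_g(\psi')=\ev{\phi\otimes g}_\sigma .
\end{equation}

If $\ev{e\otimes g}_\sigma=0$ for all Weyl operators $e$ on $R$, then $f_g$ vanishes on the cell. Otherwise choose $e$ with $e\otimes g\in\SG(\sigma)$. This $e$ commutes with $\SG(\sigma_R)=\SG(\theta_R)$, so by (S3) there is a Weyl operator $T$ with $e\otimes T\in\SG(\theta)$. Then
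\[
\ev{\phi\otimes g}_\sigma=\ev{\phi e^\dag}_{\sigma_R}=\ev{\phi e^\dag}_{\theta_R}=\ev{\phi\otimes T}_\theta=c\,\ev{T}_{\psi'} .
\]
Since $T$ does not depend on $\psi'$, it represents $f_g$ on the cell by \eqref{eq:steer}.
\end{proof}

\begin{proof}[Proof of (II) in case (a)]
Let $e$ be a Weyl operator on $R$, and measure $R$ in a stabilizer basis that diagonalizes $e$. The outcome probabilities are the same for $\theta$ and $F(\theta)$. By repeated use of Lemma~\ref{lem:measurement}, an outcome that turns $\theta$ into $\phi\otimes\psi$ turns $F(\theta)$ into $\phi\otimes F_0(\psi)$. Averaging over the outcomes gives
\begin{equation}\label{eq:exact}
\ev{e\otimes g}_{F(\theta)}=\ev{e\otimes\Gamma[g]}_\theta .
\end{equation}

Suppose that $T=\Gamma[g]$ and $T'=\Gamma[h]$ are nonzero. They commute up to a $d$-th root of unity. So we can choose $e=X$ and $e'=Z^k$ on $R$ such that $e\otimes T$ and $e'\otimes T'$ commute. Take a stabilizer basis of $RA$ that diagonalizes both, and let $\theta$ be one of its states, with eigenvalues $\lambda$ and $\lambda'$.

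By \eqref{eq:exact}, the operators $e\otimes g$ and $e'\otimes h$ act on $F(\theta)$ as $\lambda$ and $\lambda'$, so their product acts as $\lambda\lambda'$. Applying \eqref{eq:exact} again gives $\ev{ee'\otimes\Gamma[gh]}_\theta=\lambda\lambda'$. Since $ee'\otimes\Gamma[gh]$ is a contraction, $\theta$ is its eigenvector with this eigenvalue. This holds for the whole basis, so $ee'\otimes\Gamma[gh]=ee'\otimes TT'$.
\end{proof}

Taking $\delta=0$ proves the implication $2\Rightarrow1$ of Theorem~\ref{thm:main}.

\subsection{Qubits without an ancilla}

Assume (b), and call Hermitian Weyl operators \emph{Pauli observables}. It suffices to prove (I) and (II) for these. Fix a Pauli observable $g$ on $B$ and put $Q=\Phi^*[g]$ and $f=f_g$. Then $Q$ is a Hermitian contraction, $f$ takes values in $\{0,\pm1\}$, and $\abs{\ev{Q}_\psi-f(\psi)}\leq\delta<1/4$.

Let $K$ be a two-dimensional code. It contains three stabilizer bases. The sum of $f$ over each of them is an integer within $2\delta$ of the trace of $Q$ over $K$. Since $4\delta<1$, the three sums have a common value $t(K)$.

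If $t(K)=\pm2$, then $f$ is constant on the six stabilizer states of $K$. If $t(K)=0$, the values on each basis are $(0,0)$ or $(1,-1)$. In the second case the corresponding logical Pauli coefficient of the compression of $Q$ to $K$ has modulus at least $1-\delta>1/\sqrt2$. So this case occurs for at most one basis. Hence, whenever $t(K)$ is even, $f$ agrees with a Weyl function on the stabilizer states of $K$. Every cell is a single state or lies in such a code $K$. By Theorem~\ref{thm:local}, claim (I) follows from the next lemma.

\begin{lemma}\label{lem:even}
Under hypothesis (b), $t(K)$ is even for every two-dimensional code $K$.
\end{lemma}
\begin{proof}
We begin with an inequality. Let $P_1,\dots,P_k$ be pairwise anticommuting Pauli observables. Suppose that the normalized trace of $Q$ is at least $1-\delta$ on one eigenspace of each $P_i$ and at most $\delta$ on the other. Let $q_0$ and $q_i$ be the coefficients of $I$ and $P_i$ in $Q$, and put $y=\min_i\abs{q_i}$. Then $q_0+y\geq1-\delta$ and $y\geq\frac12-\delta$. For a real unit vector $c$, the operator $I+\sum_ic_iP_i$ is proportional to a state. Evaluating $Q$ on these states gives $1\geq q_0+\sqrt k\,y\geq1-\delta+(\sqrt k-1)(\frac12-\delta)$, that is,
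\begin{equation}\label{eq:anticommuting}
\delta\geq\frac12\Bigl(1-\frac1{\sqrt k}\Bigr).
\end{equation}

If $A$ is one qubit and $t(K)$ is odd, then \eqref{eq:anticommuting} applies to $Q$ or $-Q$ with $k=3$. It gives $\delta\geq(3-\sqrt3)/6$, contrary to the hypothesis.

If $A$ has at least two qubits, then $K$ lies in a four-dimensional code. Compressing $Q$ to that code, we may assume that $A$ has exactly two qubits. Call the $15$ nonzero labels \emph{points} and the $15$ Lagrangian subgroups \emph{lines}. Each line has three points, and each point is on three lines. Two distinct points commute exactly when they share a line. A point outside a line commutes with exactly one point of that line. The three points of a line $L$ split $\Basis_L$ into pairs in the three possible ways.

The sum of $f$ over $\Basis_L$ is the sum of $t$ over the two eigenspaces of any point of $L$. It is thus the same for intersecting lines, and hence for all lines. Denote it by $w$.

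Suppose that $w$ is odd. Assign to each non-scalar Pauli observable the unique eigenvalue whose eigenspace has odd $t$. In each basis $\Basis_L$ there is one state on which the parity of $f$ differs from its parity on the other three. The values assigned along $L$ are the eigenvalues on that state. So the assignment respects products of commuting observables, which is impossible by the Peres--Mermin square \cite{Peres,Mermin}.

Hence $w$ is even, and the two eigenspaces of a point have the same parity of $t$. Call the point \emph{odd} or \emph{even} accordingly, and suppose that an odd point exists. Then $\abs{w}\leq2$, and after changing the sign of $Q$ we have $w\in\{0,2\}$. The \emph{type} of a line is the list of values of $f$ on its basis. Lines of type $(1,-1,0,0)$ or $(1,1,0,0)$ have exactly two odd points. The other possible types are $(0,0,0,0)$, $(1,1,-1,-1)$ and $(1,1,1,-1)$, and such lines have no odd points. Write $Q=q_0I+\sum_sq_sP_s$ in the Pauli basis, so that $\sum_sq_s^2\leq1$.

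\emph{Case $w=0$.} Join two odd points if they commute. The resulting graph is cubic. It has no triangles, since three pairwise commuting points form a line. On the line containing an edge $\{s,s'\}$, the two states with $f=\pm1$ differ precisely in the eigenvalues of $P_s$ and $P_{s'}$. Subtracting their expectations of $Q$ gives
\begin{equation}\label{eq:edge}
\abs{q_s}+\abs{q_{s'}}\geq1-\delta>\tfrac34 .
\end{equation}
Thus $q_s^2+q_{s'}^2>9/32$. If there are $\nu$ odd points, summing over the $3\nu/2$ edges gives $1>9\nu/64$, so $\nu\leq7$. The only triangle-free cubic graph this small is $K_{3,3}$.

The odd points therefore form two anticommuting triples that commute with each other. After a Clifford unitary, these are the one-qubit Pauli observables of the two qubits. Let $\alpha,\beta\in\mathbb R^3$ be the corresponding coefficient vectors of $Q$. Compare the pure product state whose Bloch vectors point along $\alpha$ and $\beta$ with the state in which both vectors are reversed. Half the difference of their expectations of $Q$ is $\norm{\alpha}_2+\norm{\beta}_2$. By \eqref{eq:edge},
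\[
1\geq\norm{\alpha}_2+\norm{\beta}_2\geq\frac{\norm{\alpha}_1+\norm{\beta}_1}{\sqrt3}>\frac{9}{4\sqrt3}>1,
\]
a contradiction.

\emph{Case $w=2$.} Every line has an even point. Suppose that a line $L$ has type $(1,1,1,-1)$. Each point $s$ of $L$ has an eigenspace on which $\Basis_L$ gives the values $(1,-1)$. As shown before the lemma, $f$ vanishes on the other two bases of that eigenspace. So the other two lines through $s$ have type $(1,1,0,0)$, and $s$ is their only even point. It follows that all points outside $L$ are odd. But only seven lines meet $L$, and any other line would have no even point. This is impossible.

So all lines have type $(1,1,0,0)$ and contain exactly one even point. There are thus five even points, and they pairwise anticommute. Each has $f=1$ on one eigenspace and $f=0$ on the other. Now \eqref{eq:anticommuting} with $k=5$ gives $\delta\geq\frac12(1-1/\sqrt5)>\frac14$, a contradiction.
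\end{proof}

\begin{proof}[Proof of (II) in case (b)]
Let $g,h$ be Pauli observables with nonzero images $T=\Gamma[g]$ and $T'=\Gamma[h]$. The functions $f_g$ and $f_h$ are real, so $T$ and $T'$ are Pauli observables. On an auxiliary qubit take $e=e'=I$ if they commute, and $e=X$, $e'=Z$ otherwise. Let $\theta$ belong to a stabilizer basis that diagonalizes $e\otimes T$ and $e'\otimes T'$, with eigenvalues $\lambda,\lambda'\in\{\pm1\}$. Put
\[
\tau=\Id\otimes\Phi[\theta],\qquad a=\lambda\,e\otimes g,\qquad b=\lambda'\,e'\otimes h .
\]
By \eqref{eq:close}, $\ev{a}_\tau$ and $\ev{b}_\tau$ are at least $1-\delta>1/\sqrt2$. Anticommuting Pauli observables satisfy $\ev{a}^2+\ev{b}^2\leq1$, so $a$ and $b$ commute. Then $(I-a)(I-b)\geq0$ gives $\ev{ab}_\tau\geq1-2\delta$.

The operator $\Id\otimes\Gamma[ab]$ is zero or a Pauli observable. By \eqref{eq:close}, its expectation in $\theta$ is at least $1-3\delta>0$, so it equals $1$. Thus $ee'\otimes\Gamma[gh]$ acts on each $\theta$ as $\lambda\lambda'$, and $\Gamma[gh]=TT'$.
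\end{proof}

\subsection{Optimality of the thresholds}

In each example below, $\Phi^*$ takes a Weyl operator to an operator $Q$ whose expectations on the computational basis include one of modulus $1-\delta$ and one of modulus at most $\delta$. The expectations of a Weyl operator, or of zero, have constant modulus $0$ or $1$ on that basis. Hence $\dist(\Phi,\Psi)\geq1-\delta$ for every Clifford channel $\Psi$.

For (a), let $\delta=1/(p+1)$. Choose a qudit of $A$ whose dimension $d_i$ is divisible by $p$, and let $\Pi$ project onto the eigenvalue $1$ of $G=Z^{d_i/p}$. With $\ket0$ the all-zero state of $B$, define the measure-and-prepare channel
\[
\Phi[\rho]=\Tr(\rho)\,\chi+(1-\delta)\Tr(\Pi\rho)\,(\proj{0}-\chi).
\]
In a stabilizer state $\theta$ on $RA$, the outcome of $G$ is deterministic or uniform over $p$ values. If it is certainly $1$, the output is at distance $\delta$ from $\theta_R\otimes\proj0$. If it is certainly another value, the output is $\theta_R\otimes\chi$. If it is uniform, the output is within $(1-\delta)/p=\delta$ of $\theta_R\otimes\chi$. So $\Id_R\otimes\Phi$ is $\delta$-stabilizer preserving, while $\Phi^*[Z_1]=(1-\delta)\Pi$.

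For (b), let $\Phi[\rho]=(I+\Tr(Q\rho)Z_1)/D_B$ on states $\rho$. This is a channel for every Hermitian contraction $Q$, and $\Phi^*[Z_1]=Q$. For any number of input qubits, $Q=\frac14I+\frac12Z_1$ has stabilizer expectations $\frac34$ and $\pm\frac14$, so $\Phi$ is $\frac14$-stabilizer preserving. For one input qubit, the projector $Q=\frac12I+(X+Y+Z)/(2\sqrt3)$ has stabilizer expectations $\delta$ and $1-\delta$ with $\delta=(3-\sqrt3)/6$. This completes the proof of Theorem~\ref{thm:stability}.

\subsection{The trace norm}

\begin{corollary}\label{cor:trace}
Suppose that the hypothesis of Theorem~\ref{thm:stability} holds with the trace norm in place of $\wnorm{\cdot}$. Then $\norm{\Phi[\psi]-\Psi[\psi]}_1\leq\delta$ for every pure stabilizer state $\psi$ on $A$. In case~(a), the same bound holds for $\Id_R\otimes(\Phi-\Psi)$ on pure stabilizer states of $RA$.
\end{corollary}
\begin{proof}
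The theorem applies because $\wnorm{\cdot}\leq\norm{\cdot}_1$. By uniqueness of the rounding, the stabilizer state provided by the hypothesis is the output of $\Psi$, or of $\Id_R\otimes\Psi$.
\end{proof}

\begin{remark}
The trace norm bound does not extend to arbitrary ancillas, for the reason familiar from approximately randomizing maps \cite{HLSW}. Let $D=d^n$ and consider the Werner--Holevo type channel \cite{WH}
\[
\Phi[\rho]=\frac{\Tr(\rho)I+\rho^T}{D+1}.
\]
The partial transpose of a pure state $\theta$ on $RA$ has trace norm at most $d$. Hence $\norm{\Id_R\otimes\Phi[\theta]-\theta_R\otimes\chi}_1\leq(d+1)/(D+1)$, which is exponentially small in $n$. The Choi state is the normalized projector onto the symmetric subspace. It differs from $\chi\otimes\chi$ by $1-1/D$ in trace norm and by $1/(D+1)$ in Weyl norm. By Lemma~\ref{lem:separation}, it differs from every stabilizer state by at least $1-1/D$ in trace norm. So no version of Theorem~\ref{thm:stability} holds in the diamond norm uniformly in $n$.
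\end{remark}

\section{Qudit channels without an ancilla}\label{sec:no_ancilla}

In this Section we study channels that are \emph{stabilizer preserving}, meaning $0$-stabilizer preserving, with no ancilla attached. For $d=2$ they are Clifford, by \cite{YE} or by Theorem~\ref{thm:stability}(b). We first classify them in odd prime dimension and then give non-Clifford examples for all $d\geq4$.

\subsection{Odd prime dimension}

Let $p$ be an odd prime and $\omega=e^{2\pi i/p}$. Let $G=\sum_{x\in\Int_p}\omega^x\Pi_x$ be a non-scalar Weyl operator with $G^p=I$, and let $\pi$ be a permutation of $\Int_p$. Define a channel with one output qudit by
\[
\mathcal M_{G,\pi}[\rho]=\sum_x\Tr(\Pi_x\rho)\,\proj{\pi(x)} .
\]
Permuting the states within one basis is also the source of the exceptional linear symmetries of the single-qudit stabilizer polytope \cite{HG,Obst}. Here it gives completely positive examples on any number of qudits, and there are no others.

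\begin{theorem}\label{thm:prime}
A channel between registers of $p$-dimensional qudits is stabilizer preserving if and only if it is Clifford or has the form $\Psi\circ\mathcal M_{G,\pi}$, with $\Psi$ Clifford and $\pi$ not affine. In particular, every stabilizer preserving qutrit channel is Clifford.
\end{theorem}
\begin{proof}
On stabilizer inputs $\mathcal M_{G,\pi}$ outputs a basis state or $\chi$, so the listed channels are stabilizer preserving. Conversely, let $\Phi$ be stabilizer preserving. Take a Weyl operator $g$ on the output with $g^p=I$, and put $Q=\Phi^*[g]$ and $f(\psi)=\ev{Q}_\psi$. Each value of $f$ is zero or a $p$-th root of unity. If $f(\psi)\neq0$, then $\psi$ is an eigenvector of $Q$ and of $Q^\dag$, because $Q$ is a contraction. So non-orthogonal states with nonzero values have equal values.

\emph{Codes of dimension $p$.} Such a code $K$ contains $p+1$ mutually unbiased stabilizer bases. The sum of $f$ over each of them is the trace of the compression $Q_K$.

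If $f$ is nonzero on at most one of the bases, this trace is zero. A vanishing sum of at most $p$ roots of unity of order dividing $p$ is empty or contains each root once. So on the remaining basis $f$ is identically zero or is a bijection onto these roots.

If $f$ is nonzero somewhere on two of the bases, then all its nonzero values on $K$ equal one root $\lambda$. By the trace condition, each basis has the same number $k$ of them, with $1\leq k\leq p$. The operator $Y=\bar\lambda Q_K$ has real expectations on a spanning set of states, so it is Hermitian. Its spectrum lies in $(-1,1]$, since $\bar\lambda g$ does not have the eigenvalue $-1$. A complete set of mutually unbiased bases is a $2$-design \cite{KR}, which gives
\[
k(p+1)=\sum_\psi\ev{Y}_\psi^2=\Tr Y^2+k^2 .
\]
Thus $\Tr Y^2=k(p+1-k)\geq p$. This forces $Y=I$, so $f$ is constant on $K$.

\emph{The form of $Q$.} Suppose that $Q\neq0$, so that $f$ is nonzero at some state of a basis $\Basis_L$. For $u\notin L$, the orbit of this state under $u$ is a basis of a code of dimension $p$. By the above, $f$ is nonzero on the whole orbit. Hence $f$ is nowhere zero on $\Basis_L$, and $Q$ is a unitary that is diagonal in this basis.

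If $f(u\cdot\psi)=f(\psi)$ for some $\psi\in\Basis_L$ and $u\notin L$, then $f$ is constant on the corresponding code. It is then nowhere zero on $\Basis_{L_u}$, and so it is constant on every code of $L\cap u^\perp$. Thus $u$ is a period of $f$ on all of $\Basis_L$. If $N\supseteq L$ is the group of periods, then $f$ induces an injective map from $V_A/N$ to the $p$-th roots of unity. So $N$ has index $1$ or $p$. In the first case $Q$ is a scalar. In the second,
\begin{equation}\label{eq:permuted}
Q=\sum_x\omega^{\pi(x)}\Pi_x
\end{equation}
for a permutation $\pi$ and a Weyl operator $G=\sum_x\omega^x\Pi_x$ whose label spans $N^\perp$. This $Q$ is a Weyl operator exactly when $\pi$ is affine.

\emph{The form of $\Phi$.} Every Weyl operator is a phase times one with $g^p=I$. So all nonzero images of Weyl operators are unitary, and \eqref{eq:multdomain} applies to them. Suppose that $\Phi$ is not Clifford. Then some $Q_1=\Phi^*[g_1]$ has the form \eqref{eq:permuted} with $\pi$ not affine. Its Weyl expansion contains at least two powers of $G$. Let $v$ be the label of $G$.

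Suppose that another non-scalar image $Q=\Phi^*[g]$ were a function of a Weyl operator with label $v'\notin\Int v$. Then $Q_1Q=\Phi^*[g_1g]$ would have nonzero coefficients at $iv+jv'$ and $i'v+jv'$ for some $i\neq i'$ and $j\neq0$. These labels are linearly independent, which contradicts \eqref{eq:permuted}. So all images are functions of $G$.

For a nonzero image $Q=\Phi^*[g]$, choose $k$ such that $QQ_1^{-k}=\Phi^*[gg_1^{-k}]$ has the same eigenvalue on $\Pi_0$ and $\Pi_1$. By \eqref{eq:permuted} this operator is a scalar $c$, so $Q=cQ_1^k$. Define $\Gamma[g]=cZ^k$ in this case, and $\Gamma[g]=0$ if $\Phi^*[g]=0$. The map $\mathcal M_{G,\pi}^*$ takes $Z$ to $Q_1$ and is an injective homomorphism on the algebra generated by $Z$. Hence $\Phi^*=\mathcal M_{G,\pi}^*\circ\Gamma$, and $\Gamma$ satisfies the condition of Lemma~\ref{lem:construct}. This gives the Clifford channel $\Psi$.

Finally, every permutation of $\Int_3$ is affine.
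\end{proof}

\subsection{Counterexamples for all \texorpdfstring{$d\geq4$}{d at least 4}}

\begin{theorem}\label{thm:counter}
For every $d\geq4$ and all $n,m\geq1$, there is a stabilizer preserving channel from $n$ to $m$ qudits of dimension $d$ that is not Clifford.
\end{theorem}
\begin{proof}
It suffices to take $m=1$, since further output qudits can be prepared in $\ket0$. Note that a uniform mixture of computational basis states over a coset of a subgroup of $\Int_d$ is a stabilizer state.

Let $d$ be even. Let $P\ket{x}=\ket{-x}$, $x\in\Int_d^n$, be the parity operator, which is familiar from the discrete Wigner function \cite{Gross}. It conjugates $W(v)$ to $W(-v)$, so it permutes the states of each basis $\Basis_L$. Being a Hermitian unitary, it has $\ev{P}_\psi\in\{0,\pm1\}$ for all pure stabilizer states $\psi$. Let $\Phi$ measure $P$ and prepare $\ket0$ for the outcome $+1$ and $\ket{d/2}$ for the outcome $-1$. Each output is one of these two states or their uniform mixture, so $\Phi$ is stabilizer preserving. However, $\Phi^*[Z]=P$ is not a Weyl operator, because for $d>2$ conjugation by $P$ changes the label of $Z_1$.

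Let $d\geq5$ be odd. Then $d$ has a divisor $r$ that is either a prime at least $5$ or equal to $9$. Let $\pi$ be the transposition of $0$ and $3$ in $\Int_r$. Every nontrivial subgroup of $\Int_r$ contains $3$, so $\pi$ takes cosets of subgroups to cosets of subgroups. Let $\Phi$ measure $Z_1^{d/r}$, obtain $x\in\Int_r$, and prepare $\ket{\pi(x)d/r}$. By (S2), on a stabilizer input $x$ is uniform over a coset, so $\Phi$ is stabilizer preserving. The operator $\Phi^*[Z]$ is diagonal. On the basis states whose first coordinate is $1,2,3$ and whose other coordinates are zero, it has eigenvalues $e^{2\pi i/r}$, $e^{4\pi i/r}$ and $1$. These do not form a geometric progression, so $\Phi^*[Z]$ is not a Weyl operator.
\end{proof}

Theorem~\ref{thm:main} now follows from Theorems~\ref{thm:stability}, \ref{thm:routine}, \ref{thm:prime} and~\ref{thm:counter}.

\section{Conclusion and outlook}\label{sec:conclusion}

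In every local dimension, Clifford channels are characterized by their action on pure stabilizer states with one ancillary qudit. The ancilla is unnecessary for qubits and qutrits and necessary in all other dimensions. The characterization tolerates any error below $1/(p+1)$ in the Weyl expectation values, and the nearest Clifford channel is then within the same error. For two or more qubits without an ancilla, the corresponding threshold is $1/4$. These constants cannot be improved.

Two cases without an ancilla remain open. For qutrits we have proved only the exact statement, and we do not know the optimal stability threshold. For composite $d$ we have not classified the stabilizer preserving channels that fail to be Clifford. The two constructions in Theorem~\ref{thm:counter} suggest that such a classification must account both for reflections of phase space and for permutations that respect cosets.

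Our hypothesis concerns all pure stabilizer inputs. For applications to testing one would like to assume it only for most of them. This would require a version of Theorem~\ref{thm:local} that tolerates a small fraction of bad cells.

\end{document}
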